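\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{times,amsmath,amssymb,cite}
\newtheorem{define}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sP}{\mathsf P}
\newcommand{\sK}{\mathsf K}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Secrecy Capacity of the Wiretap Channel with Noisy Feedback and Self-Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The modulo-additive wiretap channel is studied when the feedback sent by the destination impairs its own reception. Lai, El Gamal and Poor found the secrecy capacity for an ideal full-duplex destination, and an achievable rate for a half-duplex one. Here a single formula is shown to be the secrecy capacity under open-loop feedback for binary symmetric channels at every level of self-interference, and for nondegenerate additive channels on any finite abelian group when the self-interference is small. If the destination hears perfectly while silent, the formula remains the capacity under adaptive feedback and unlimited public discussion, provided that the alphabet is binary or the wiretapper is noiseless. In particular, the noiseless $q$-ary half-duplex channel has secrecy capacity $\log(2-1/q)$. For a noisy destination, adaptive feedback is shown to beat the formula in some cases. Finally, the secrecy capacity is found in closed form when the source and the wiretapper hear the channel without noise and the destination suffers erasures.
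\end{abstract}

\section{Introduction}

Wyner~\cite{Wyner} and Csisz\'ar and K\"orner~\cite{CK} determined the rate at which a source can communicate secretly over a broadcast channel. That rate vanishes when the wiretapper has the less noisy channel. Maurer~\cite{Maurer} and Ahlswede and Csisz\'ar~\cite{AC} showed that public discussion can restore a positive rate. Lai, El Gamal and Poor~\cite{LEP,LEPj} instead let the destination transmit into the channel itself. On a modulo-additive channel, uniformly random feedback blinds the wiretapper. A full-duplex destination subtracts this feedback, so secrecy costs nothing.

The converse for that result is the capacity of the main channel. It stops being tight once feedback has a price. For a half-duplex destination, which loses every symbol during which it transmits, \cite{LEP,LEPj} give only an achievable rate. Later work has treated these models as two-way wiretap channels. Inner bounds appear in~\cite{TY,EKYE,HC}, and key generation from generalized feedback is studied in~\cite{BPS}. Outer bounds appear in~\cite{HY,GK}. To our knowledge, the half-duplex capacity has remained unknown even for the noiseless binary channel.

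We let the destination's channel depend on the symbol that it feeds back, which covers full duplex, half duplex and the cases between them. Our main result, Theorem~\ref{thm:main}, extends the full-duplex capacity formula to this model. It shows that the half-duplex rate of~\cite{LEP} is optimal among all open-loop feedback strategies for every Binary Symmetric Channel (BSC). It also shows that this rate is optimal among all strategies when the main channel is noiseless. Two further results mark the limits of the formula. Theorem~\ref{thm:adapt} shows that a noisy destination can sometimes do better by adapting its feedback. Theorem~\ref{thm:listen} gives the exact capacity for a class of channels in which the source listens to the feedback.

The converse of Theorem~\ref{thm:main} uses an auxiliary receiver. This method, and the potential function in Lemma~\ref{lem:conv}, come from Gohari and Anantharam~\cite{GA}; see~\cite{GN,GK} for general versions. The new ingredient is a choice of receiver that makes the bound tight. It is obtained by writing the optimal noise at the wiretapper as a sum of two conditionally independent parts.

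Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} proves the main result and specializes it to the BSC. Sections~\ref{sec:adapt} and~\ref{sec:listen} treat adaptive feedback and a listening source, and Section~\ref{sec:con} lists what remains open.

\section{The Modulo-Additive Channel with Self-Interference}\label{sec:model}

Let $\G$ be an abelian group of order $q\ge2$, and put $L=\log q$. Logarithms are natural, and numerical rates are quoted in bits. At time $i$ the source sends $X_i\in\G$ and the destination sends $S_i\in\G$, where $S_i=0$ stands for silence. The wiretapper receives
\[
Z_i=X_i+S_i+N_i,
\]
where $N_i$ is a fresh copy of a noise variable $N$, independent of the inputs. The destination receives the output $Y_i$ of a discrete channel $V_{S_i}$ with input $X_i$. The channel from $(X_i,S_i)$ to $(Y_i,Z_i)$ is memoryless, and its two outputs may be correlated. We write $B_i=(S_i,Y_i)$.

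We assume that the uniform input achieves the capacity $c_s$ of each $V_s$, as it does for additive noise and for erasures. The \emph{self-interference} is
\[
\Delta=\max_s c_s-\min_s c_s .
\]
In the full-duplex model of~\cite{LEP}, all $V_s$ are the same additive channel, so $\Delta=0$. In the half-duplex model, the output of $V_s$ is constant for $s\ne0$.

The message $W$ is uniform on a set $\mathcal W$. Both terminals may use private randomness, and the wiretapper knows the code.

\begin{define}
A rate $R$ is achievable if there are codes of length $n$ such that $\frac1n\log|\mathcal W|\to R$, the destination's error probability tends to $0$, and the mutual information between $W$ and the wiretapper's observations is $o(n)$.
\end{define}

\begin{define}
The supremum of the achievable rates is denoted by
\begin{enumerate}
\item $C^{o}$ (open loop) if the source receives nothing and $S^n$ has an arbitrary law, independent of $(W,X^n)$;
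\item $C^{a}$ (adaptive) if the source receives nothing and $S_i$ may depend on $B^{i-1}$;
\item $C^{p}$ if, in addition, the terminals may exchange unlimited public messages before, between and after the channel uses;
\item $C^{\ell}$ (listening) if there is no public channel, $S_i$ may depend on $B^{i-1}$, and the source observes $X_i+S_i$ after time $i$.
\end{enumerate}
\end{define}

Clearly $C^o\le C^a\le C^p$. The half-duplex source of~\cite{LEP} transmits in every slot and so cannot listen, which is the setting of $C^a$. In the notation of~\cite{LEP}, $C^a$ corresponds to independent uniform feedback noise $N_0$, and $C^\ell$ to $N_0=0$.

\section{The Wiretap Channel with a Non-Listening Source}\label{sec:main}

\subsection{Known Results}

Let $h$ be the binary entropy function, and let $a*b=a+b-2ab$.

\begin{thm}[\cite{LEP,LEPj}]\label{thm:known}
With a full-duplex destination, the secrecy capacity equals the capacity of the main channel. With a half-duplex destination, a main BSC of crossover probability $\epsilon$, and $\Pr\{N=1\}=\delta$, open-loop feedback achieves
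\begin{equation}\label{eq:lep}
\max_{\mu,t}\Big\{(1-t)\big[h(\epsilon*\mu)-h(\epsilon)\big]-\big[h(\delta*t*\mu)-h(\delta*t)\big]\Big\}.
\end{equation}
\end{thm}

Both rates use i.i.d.\ feedback, which leaves an ordinary wiretap channel from $X$ to $(B,Z)$. On any such channel the rate $I(X;B)-I(X;Z)$ is achievable~\cite{CK}. A uniform $X$ therefore gives
\begin{equation}\label{eq:R}
C^o\ \ge\ R^*:=\max_{P_S}\big\{\E\,c_S-L+H(S+N)\big\}.
\end{equation}
The converse of~\cite{CK} does not apply here. The sequence $S^n$ may have memory and may be matched to the source's code, and then the wiretapper's channel is no longer memoryless. For the noiseless binary half-duplex channel, the upper bound of He and Yener~\cite[Eq.~(45)]{HY} is at least $\max_t\min\{(1-t)\log2,\,h(t)\}\approx0.773$ bits, whereas $R^*\approx0.585$ bits.

\subsection{The Main Result}

\begin{thm}\label{thm:main}
We have $C^o=R^*$ in each of the following cases, for every wiretapper noise $N$.
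\begin{enumerate}
\item[(a)] $q=2$, and $V_0,V_1$ are arbitrary BSCs.
\item[(b)] $\G$ is arbitrary, and either $\Delta=0$ or the following holds. Each $V_s$ adds a noise whose Fourier coefficients have modulus at least $\beta>0$, and $\Delta\le\Delta_0$, where $\Delta_0>0$ depends only on $q$ and $\beta$.
\end{enumerate}
If $V_0$ is noiseless, then $C^o=C^a=C^p=R^*$ in each of the following cases.
\begin{enumerate}
\item[(c)] $q=2$, $N$ and $V_1$ are arbitrary, and $Y$ and $Z$ are independent given $(X,S)$.
\item[(d)] $\G$ is arbitrary, $N=0$, and $c_s$ has the same value $c_1$ for all $s\ne0$. Here $R^*=\log\big(1+(1-1/q)\exp(c_1)\big)$.
\end{enumerate}
\end{thm}

When $\Delta=0$, uniform feedback is optimal in~\eqref{eq:R} and $R^*=c_0$, which is the full-duplex formula of Theorem~\ref{thm:known}. For a half-duplex destination, the independence required in (c) is automatic.

By~\eqref{eq:R}, only the converse needs proof. Fix a maximizer $S^*$ in~\eqref{eq:R}, and let $p$ be the law of $S^*+N$. The derivative of the objective toward the point mass at $s$ is at most $0$, so
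\begin{equation}\label{eq:kkt}
c_s-L-\E\log p(s+N)\le R^*\qquad\text{for all }s\in\G .
\end{equation}
In particular, $p$ has full support.

A \emph{splitting} of $p$ is a law $r(\tau)\,r_F(f|\tau)\,r_M(m|\tau)$, with $\tau$ in a finite set and $f,m\in\G$, under which $f+m$ has law $p$. It defines the kernel
\[
Q(\tau,f|v)=\frac{r(\tau)\,r_F(f|\tau)\,r_M(v-f|\tau)}{p(v)} .
\]
In each slot, put $E=Z-X=S+N$, draw $(T,F)$ from $Q(\cdot|E)$ with fresh randomness, and put $M=E-F$. The auxiliary receiver observes
\[
J=(T,\,X+F).
\]
It takes no part in the protocol. We call the splitting \emph{admissible} if, for each $s$, the channel from $X$ to $J$ given $S=s$ is a stochastically degraded version of $V_s$. We call it \emph{strongly admissible} if the law of $J$ given $(X,S,Y)$ does not depend on $X$. The second property implies the first.

\begin{lem}\label{lem:single}
For every splitting and every joint law of $(X,S)$,
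\begin{equation}\label{eq:one}
\E\,c_S-L+H(F|T)+I(X;J|Z)\le R^* .
\end{equation}
If the splitting is admissible, then for every fixed feedback sequence $s^n$ and every law of $X^n$,
\begin{equation}\label{eq:two}
I(X^n;Y^n)\le\sum_{i}(c_{s_i}-L)+H(X^n+F^n|T^n).
\end{equation}
\end{lem}

\begin{IEEEproof}
Entropy is at most cross-entropy, and $X+F=Z-M$. Hence
\begin{align*}
H(F|T)&\le-\E\log r_F(F|T),\\
H(J|Z)&\le H(T,M)\le-\E\log\big[r(T)\,r_M(M|T)\big],\\
-H(J|X,Z)&=\E\log Q(T,F|E).
\end{align*}
The right sides add up to $-\E\log p(E)$, so~\eqref{eq:one} follows from~\eqref{eq:kkt}.

For~\eqref{eq:two}, let $\bar P$ be the law of $Y^n$ under a uniform input. This input achieves capacity and has full support. Thus the output law of every input word is at relative entropy $\sum_ic_{s_i}$ from $\bar P$, and
\[
I(X^n;Y^n)=\sum_ic_{s_i}-D(P_{Y^n}\|\bar P).
\]
The degrading channel maps $P_{Y^n}$ to $P_{J^n}$. It maps $\bar P$ to the product of $P_{T^n}$ and the uniform law on $\G^n$. Data processing gives $D(P_{Y^n}\|\bar P)\ge nL-H(X^n+F^n|T^n)$.
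\end{IEEEproof}

\begin{lem}\label{lem:conv}
If $p$ has an admissible splitting, then $C^o\le R^*$. If it has a strongly admissible splitting, then $C^p\le R^*$.
\end{lem}

\begin{IEEEproof}
1. Open-loop feedback. Fano's inequality and secrecy give
\[
H(W)-o(n)\le\big[I(W;B^n)-I(W;J^n)\big]+\big[I(W;J^n)-I(W;Z^n)\big].
\]
The second bracket is at most
\[
I(W;J^n|Z^n)\le I(X^n;J^n|Z^n)\le\sum_iI(X_i;J_i|Z_i).
\]
The sequence $S^n$ is independent of $(W,X^n)$, so the channel from $X^n$ to $J^n$ is a degraded version of the channel from $X^n$ to $B^n$. Hence $I(X^n;J^n|W)\le I(X^n;B^n|W)$, and the first bracket is at most $I(X^n;Y^n|S^n)-I(X^n;J^n)$. Also, $(T^n,F^n)$ is independent of $X^n$, so
\[
I(X^n;J^n)=H(X^n+F^n|T^n)-H(F^n|T^n).
\]
Now average~\eqref{eq:two} over $S^n$ and drop $S^n$ from the conditioning in the entropy. This bounds the first bracket by $\sum_i[\E\,c_{S_i}-L+H(F_i|T_i)]$. By~\eqref{eq:one}, $H(W)\le nR^*+o(n)$.

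2. Adaptive feedback with public discussion. Let $\sA$ consist of $W$ and the source's randomness. At any stage of the protocol, let $\sD$ consist of the destination's randomness and its channel outputs so far, and let $\sP$ be the public transcript so far. After $j$ channel uses, put
\[
\Phi=I(\sA;\sD|J^j,\sP)+I(\sA,\sD;J^j|Z^j,\sP).
\]
Initially $\Phi=0$. At the end, secrecy and Fano's inequality give
\[
H(W)-o(n)\le H(W|Z^n,\sP)\le I(W;J^n|Z^n,\sP)+H(W|J^n,\sP)\le\Phi+o(n).
\]
A public message is a function of $(\sA,\sP)$ or of $(\sD,\sP)$. By the chain rule, it increases neither term of $\Phi$. It remains to show that a channel use increases $\Phi$ by at most $R^*$.

Consider slot $i$, take $\sD$ and $\sP$ just before it, and put $\sK=(J^{i-1},\sP)$. Then $X_i$ is a function of $(\sA,\sP)$, and $S_i$ is a function of $(\sD,\sP)$. The first term of $\Phi$ changes by
\[
I(\sA;\sD,Y_i|\sK,J_i)-I(\sA;\sD|\sK)=I(\sA;Y_i,J_i|\sD,\sK)-I(\sA;J_i|\sK).
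\]
Strong admissibility and~\eqref{eq:two} with $n=1$ give
\[
I(\sA;Y_i,J_i|\sD,\sK)=I(X_i;Y_i|\sD,\sK)\le\E\,c_{S_i}-L+H(X_i+F_i|T_i,\sD,\sK).
\]
On the other hand,
\[
I(\sA;J_i|\sK)\ge I(\sA;X_i+F_i|T_i,\sK)\ge H(X_i+F_i|T_i,\sD,\sK)-H(F_i|T_i).
\]
So the first term grows by at most $\E\,c_{S_i}-L+H(F_i|T_i)$. The new value of the second term is
\begin{align*}
I(\sA,\sD,Y_i;J^i|Z^i,\sP)
&\le I(\sA,\sD,Y_i,Z_i;J^{i-1}|Z^{i-1},\sP)+H(J_i|Z_i)-H(J_i|X_i,Z_i)\\
&=I(\sA,\sD;J^{i-1}|Z^{i-1},\sP)+I(X_i;J_i|Z_i).
\end{align*}
Here we used that $J_i$ is drawn from $(X_i,Z_i)$ alone and that the channel is memoryless. By~\eqref{eq:one}, the total increase is at most $R^*$.
\end{IEEEproof}

For binary variables we use the \emph{bias} $\E(-1)^{(\cdot)}$ and the even function
\[
\phi(x)=\log2-h\Big(\frac{1-x}2\Big),\qquad \phi'(x)=\artanh x,\qquad \phi''(x)=\frac1{1-x^2}.
\]
A BSC whose noise has bias $\eta$ has capacity $\phi(\eta)$.

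\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
We construct the splittings required by Lemma~\ref{lem:conv}. Let $u$ be the uniform law on $\G$. If $p=u$, take $T$ constant and $r_F=r_M=u$. Then $J$ is independent of $(X,S,Y)$, so the splitting is strongly admissible. Assume from now on that $p\ne u$.

1. Case (d). The maximizer is $p(s)\propto\exp(c_s)$, which gives the stated value of $R^*$. Let $\alpha$ be the common value of $p(s)$ for $s\ne0$, so that $\alpha\le p(0)$. With probability $q\alpha$, set $\tau=0$ and take $f,m$ independent and uniform. Otherwise set $\tau=1$ and $f=m=0$. This is a splitting of $p$. If $S=0$, then $Y$ determines $X$. If $S\ne0$, then $T=0$ and $J$ is independent of $(X,Y)$. The splitting is therefore strongly admissible.

2. Case (b). Uniform feedback shows that $R^*\ge\min_sc_s$, while $R^*\le\max_sc_s-D(p\|u)$. So $D(p\|u)\le\Delta$, and in particular $\Delta>0$. Put $\kappa=\Delta^{1/4}$. Pinsker's inequality gives $|p-u|\le\kappa^2$ pointwise. Take $T$ constant and
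\[
r_F=u+(p-u)/\kappa,\qquad r_M=(1-\kappa)u+\kappa\mathbf 1_{\{0\}} .
\]
For small $\kappa$ these are probability laws, and their convolution is $p$. Moreover $Q(f|v)=1/q+O(\kappa)$, so the law $\mu_s$ of $F$ given $S=s$ is $u+O(\kappa)$. The implied constants depend only on $q$.

Divide the Fourier coefficients of $\mu_s$ by those of the noise of $V_s$, and invert. The result is a real function $\nu_s=u+O(\kappa/\beta)$ of total mass $1$. For $\Delta\le\Delta_0(q,\beta)$ it is nonnegative. Adding noise with law $\nu_s$ to $Y$ then produces the channel from $X$ to $J$, so the splitting is admissible.

3. Cases (a) and (c). By relabeling symbols, we may assume that $c_0\ge c_1$ and that $N$ has bias $\rho\ge0$. If $S$ has bias $\theta$, the objective in~\eqref{eq:R} is
\begin{equation}\label{eq:bin}
\frac{1+\theta}2\,c_0+\frac{1-\theta}2\,c_1-\phi(\rho\theta).
\end{equation}
Let $\theta$ be the bias of $S^*$, and let $\omega=\rho\theta$ be the bias of $p$. Since $c_0\ge c_1$, $p\ne u$ and $p$ has full support, we have $0<\omega<1$. The derivative of~\eqref{eq:bin} at the maximizer is nonnegative, that is,
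\begin{equation}\label{eq:der}
c_0-c_1\ge2\rho\artanh\omega .
\end{equation}

Take $T$ constant, and let $r_F$ and $r_M$ have biases $a\in[\omega,1]$ and $b=\omega/a$. The bias of $F$ given $E=0$ and given $E=1$ is, respectively,
\[
x=\frac{a+b}{1+\omega},\qquad y=\frac{a-b}{1-\omega}.
\]
A direct calculation gives
\begin{equation}\label{eq:xy}
x\ge|y|,\qquad(1+\omega)^2(1-x^2)=(1-\omega)^2(1-y^2)=(1-a^2)(1-b^2).
\end{equation}
Put $\eta_\pm(\lambda)=\frac{x+y}2\pm\lambda\frac{x-y}2$. The bias of $F$ is $\eta_+(\rho)$ given $S=0$, and $\eta_-(\rho)$ given $S=1$. As $a$ moves from $\omega$ to $1$, $\eta_-(\rho)$ moves continuously from $-\rho<0$ to $1$. So it takes every value in $[0,1)$ at some $a\in(\omega,1)$, and at such a point $x<1$.

In case (c), choose $\eta_-(\rho)=0$. If $S=1$, then $F$ is uniform and independent of $(X,Y)$, and hence so is $J$. If $S=0$, then $Y$ determines $X$. The splitting is strongly admissible.

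In case (a), write $c_s=\phi(\eta_s)$ with $\eta_s\in[0,1]$. By~\eqref{eq:der}, $\eta_1<1$, so we can choose $\eta_-(\rho)=\eta_1$. It remains to show that $\eta_+(\rho)\le\eta_0$. Consider
\[
\psi(\lambda)=\phi(\eta_+(\lambda))-\phi(\eta_-(\lambda)),\qquad0\le\lambda\le1 .
\]
This function vanishes at $0$. It is convex, because $\eta_+(\lambda)\ge|\eta_-(\lambda)|$ and $\phi''$ is even and increasing on $[0,1)$. Using $\artanh z\le z/(1-z^2)$ and~\eqref{eq:xy}, we obtain
\[
\psi(\rho)\le\rho\,\psi(1)=\rho\int_{|y|}^{x}\artanh z\,dz\le\frac\rho2\log\frac{1-y^2}{1-x^2}=2\rho\artanh\omega .
\]
By~\eqref{eq:der}, $\phi(\eta_+(\rho))\le c_1+(c_0-c_1)=\phi(\eta_0)$. Thus $0\le\eta_+(\rho)\le\eta_0$, and the splitting is admissible.
\end{IEEEproof}

For the noiseless half-duplex channel, case (d) gives
\[
C^o=C^a=C^p=\log(2-1/q).
\]
The optimal destination is silent with probability $q/(2q-1)$ and otherwise sends a uniform nonzero symbol. The capacity stays below one bit for every alphabet size.

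\subsection{The Binary Symmetric Channel Example}

Let $V_0$ and $V_1$ be BSCs with $c_0\ge c_1$, let $\Pr\{N=1\}=\delta<1/2$, and put $\rho=1-2\delta$. Maximizing~\eqref{eq:bin} shows that the destination should transmit with probability
\begin{equation}\label{eq:t}
t^*=\frac12\Big[1-\frac1\rho\tanh\frac{c_0-c_1}{2\rho}\Big]^+ .
\end{equation}
Theorem~\ref{thm:main} then reads
\[
C^o=(1-t^*)c_0+t^*c_1-\log2+h(\delta*t^*).
\]
Several cases deserve mention.
\begin{enumerate}
\item $c_0>c_1$. Here $C^o<c_0$. With open-loop feedback, secrecy is therefore free only when there is no self-interference.
\item Half duplex, $c_1=0$. For all $\epsilon$ and $\delta$, the rate~\eqref{eq:lep} equals $C^o$, and its maximum is attained at $\mu=1/2$ and $t=t^*$.
\item Half duplex, $\epsilon=0$. The rate~\eqref{eq:lep} also equals $C^a$ and $C^p$. For $\delta=0$ it is $\log_2(3/2)\approx0.585$ bits, attained at $t^*=1/3$. The value $1/2$ reported in~\cite{LEP} for this case comes from $t=1/2$, which does not maximize~\eqref{eq:lep}.
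\item $c_0-c_1\ge2\rho\artanh\rho$. Here $t^*=0$, and no open-loop feedback improves on Wyner's scheme.
\end{enumerate}

\section{A Noisy Destination Can Gain by Adapting}\label{sec:adapt}

It is natural to ask whether $C^a=R^*$ for every half-duplex BSC. The answer is no. Hayashi and Chen~\cite{HC} separated adaptive from non-adaptive codes for two-way wiretap channels by exchanging keys. That mechanism is unavailable here, since the source receives nothing.

\begin{thm}\label{thm:adapt}
There is a half-duplex wiretap BSC, with independent noises at the destination and the wiretapper, for which $C^a>C^o$.
\end{thm}

The source will make one symbol partly predictable from earlier ones, which lowers the leakage. The destination will transmit in almost all cases in which it could have predicted that symbol, so it loses very little. We hide this timing from the wiretapper with the Chebyshev approximation to the AND function of Nisan and Szegedy~\cite{NS}.

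\begin{IEEEproof}
Fix $t=2^{-21}$, $\theta=1-2t$ and $d=25\cdot2^{20}$. Let $\rho=1-2\delta$ tend to $0$, and define $\eta=1-2\epsilon>0$ by $\phi(\eta)=2\rho\artanh(\rho\theta)$. Then $\eta^2=(4\theta+o(1))\rho^2$. By~\eqref{eq:t} we have $t^*=t$, so
\[
C^o=(1-t)\phi(\eta)-\phi(\rho\theta).
\]
Write $X_i$, $Y_i$ and $Z_i$ as $\pm1$ variables, with $Y_i=0$ when the destination transmits. Put $\sigma_i=(-1)^{S_i}$.

1. The scheme. Use blocks of $2d+1$ slots, and mark the last slot by $\star$. Let $X_1,\dots,X_{2d}$ be independent and uniform, and draw $X_\star$ with
\[
\E[X_\star|X^{2d}]=\prod_{j=1}^d\frac{X_{2j-1}+X_{2j}}2 .
\]
In the first $2d$ slots, the destination transmits independently with probability $t$. Let $k$ be the number of pairs $(2j-1,2j)$ that it hears completely, and let $w$ be the number of these in which its two outputs differ. Call the block \emph{bad} if $k<3d/4$. A union bound gives
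\[
\Pr\{\text{bad}\}\le2^d(2t)^{d/4}=16^{-d}.
\]
Let $\mathsf T$ be the Chebyshev polynomial of degree $d/5$. In the last slot, the destination transmits with probability $f$, where $f=t$ in a bad block and otherwise
\[
f=t+(1-t)(-1)^w\,\mathsf T\Big(\frac{k+1-2w}{k-1}\Big)\Big/\,\mathsf T\Big(\frac{k+1}{k-1}\Big).
\]
We have $|\mathsf T|\le1$ on $[-1,1]$, and $\mathsf T(1+z)\ge(d/5)^2z$ for $z\ge0$. So for $1\le w\le k$ the ratio has modulus at most $25/(2d)=t$. Hence $f\in[0,1]$, and $f=1$ when the block is not bad and $w=0$.

Fix $S^{2d}$. Then $w$ is an affine function of the $k$ products $Y_{2j-1}Y_{2j}$, and $(-1)^w$ is the product of all $k$ of them. Thus $f-t$ is a multilinear polynomial in the received symbols. Each of its monomials has degree at least $2(k-d/5)\ge d+1$. Given $X^{2d}$, a monomial of degree $m$ has mean $\pm\eta^m$, and without this conditioning it has mean $0$. The two noises are independent, so with $\mathbf X=(X^{2d},X_\star)$ we get
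\begin{equation}\label{eq:hide}
\hat\sigma:=\E[\sigma_\star|\mathbf X,Z^{2d}]=\theta+O(\rho^{d+1}),\qquad\E\,\hat\sigma=\theta .
\end{equation}

2. The destination. Its prediction of the last symbol is
\[
g=\E[X_\star|B^{2d}]=\eta^d\prod_j\frac{Y_{2j-1}+Y_{2j}}2 .
\]
If it listens in the last slot of a block that is not bad, then $w\ge1$ and $g=0$. It listens in each slot with probability $1-t$. The chain rule therefore gives
\begin{align*}
I(\mathbf X;\mathbf B)&=(2d+1)(1-t)\phi(\eta)-\E\big[\mathbf 1\{S_\star=0\}\,\phi(\eta g)\big]\\
&\ge(2d+1)(1-t)\phi(\eta)-16^{-d}\phi(\eta^{d+1}).
\end{align*}

3. The wiretapper. Put $\hat z=\E[Z_\star|Z^{2d}]=\rho\,\E[X_\star\hat\sigma|Z^{2d}]$. Then
\[
I(\mathbf X;\mathbf Z)=2d\,\phi(\rho\theta)+\E\,\phi(\rho\hat\sigma)-\E\,\phi(\hat z).
\]
By~\eqref{eq:hide} and Taylor's theorem, $\E\,\phi(\rho\hat\sigma)=\phi(\rho\theta)+O(\rho^{2d+4})$. Also by~\eqref{eq:hide},
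\[
\hat z=(\rho\theta)^{d+1}\prod_j\frac{Z_{2j-1}+Z_{2j}}2+O(\rho^{d+2}).
\]
The product has second moment $2^{-d}$, and $\phi(z)=z^2/2+O(z^4)$. Combining the estimates, we obtain
\[
I(\mathbf X;\mathbf B)-I(\mathbf X;\mathbf Z)-(2d+1)C^o\ge\tfrac12\rho^{2d+2}\big[\theta^{2d+2}2^{-d}-16^{-d}(4\theta)^{d+1}-o(1)\big].
\]
The bracket is positive for small $\rho$, since $\theta(2\theta)^d>4$. Independent blocks form a memoryless wiretap channel, so the rate $[I(\mathbf X;\mathbf B)-I(\mathbf X;\mathbf Z)]/(2d+1)$ is achievable~\cite{CK}.
\end{IEEEproof}

The gain in this example is minute. Its purpose is to show that $C^o$ cannot be replaced by $C^a$ in Theorem~\ref{thm:main}(a).

\section{The Wiretap Channel with a Listening Source}\label{sec:listen}

A source that hears $X_i+S_i$ learns the destination's key. If $N=0$, it also learns what the wiretapper has seen. The next result shows how much this is worth when the destination suffers erasures.

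\begin{thm}\label{thm:listen}
Let $N=0$. Let $V_s$ be an erasure channel that delivers its input with probability $\pi_0>0$ if $s=0$, and with probability $\pi_1\le\pi_0$ otherwise. Put $\zeta=1-\pi_1/\pi_0$ and $\gamma=\log\big(1+(q-1)q^{-\zeta}\big)$. Then
\[
C^\ell=\frac{L}{1+1/\pi_0-\gamma/L}.
\]
\end{thm}

The scheme has three phases, the last of which resends information that the wiretapper already has. This pattern was used for MIMO channels with delayed state information by Yang, Kobayashi, Piantanida and Shamai~\cite{YKPS}. The converse balances key generation against message delivery, in the spirit of Czap, Prabhakaran, Fragouli and Diggavi~\cite{CPFD}. It rests on the following inequality.

\begin{lem}\label{lem:key}
If $X$ and $S$ are independent and take values in $\G$, then
\[
H(X|X+S)\le\zeta L\Pr\{S\ne0\}+(\gamma/L)H(X).
\]
\end{lem}

\begin{IEEEproof}
Put $Z=X+S$, $b=H(X)$, $\alpha=q^{-\zeta}$ and $\Lambda=1-\alpha+\alpha\exp(b)$. Draw $T$ from $S$ as follows. If $S=0$, set $T=1$ with probability $1-\alpha$. In all other cases set $T=0$. Then $T$ is independent of $X$, and $X=Z$ when $T=1$. Let $\nu$ be the law on $\{0,1\}$ with $\nu(1)=(1-\alpha)/\Lambda$. We have
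\begin{align*}
H(X|Z)&\le H(X|Z,T)+I(X;T|Z)\le b\Pr\{T=0\}+I(S;T)\\
&\le\sum_sP_S(s)\big[\,b\Pr\{T=0|S=s\}+D(P_{T|S=s}\|\nu)\big].
\end{align*}
The bracket equals $\log\Lambda$ for $s=0$, and $\log\Lambda+\zeta L$ for $s\ne0$. As a function of $b\in[0,L]$, $\log\Lambda$ is convex with end values $0$ and $\gamma$. Hence $\log\Lambda\le\gamma b/L$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:listen}]
1. Converse. Let $G_i$ indicate that symbol $i$ is delivered, and put $U_i=(X^{i-1},S^{i-1})$. Average out the private randomness of both terminals. The law of $(W,X^i,S^i,G^i)$ is then a function of $(W,X_i,U_i)$ times a function of $(S_i,G^i,U_i)$. So, given $U_i$, the pair $(W,X_i)$ is independent of $(S_i,G^i)$. Likewise, $W$ is independent of $G^n$ given $(X^n,S^n)$.

Define the following functions of $U_i$, each computed conditionally on the value of $U_i$:
\[
t_i=\Pr\{S_i\ne0\},\qquad a_i=I(W;X_i),\qquad b_i=H(X_i),\qquad k_i=H(X_i|Z_i).
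\]
We claim that
\begin{align}
H(W)&\ge\sum_i\E\,a_i,\label{eq:c1}\\
H(W)&\le\pi_0\sum_i\E\big[(1-\zeta t_i)(L-b_i+a_i)\big]+o(n),\label{eq:c2}\\
H(W)&\le\sum_i\E\,k_i+o(n).\label{eq:c3}
\end{align}
Inequality~\eqref{eq:c1} is the chain rule for $I(W;X^n,S^n)$.

For~\eqref{eq:c2}, apply Fano's inequality and write $I(W;B^n)=\sum_iI(W;Y_i|B^{i-1},S_i,G_i)$. The $i$th term is at most
\[
L\Pr\{G_i=1\}-H(Y_i|W,U_i,S_i,G^i)=\E\big[G_i(L-b_i+a_i)\big],
\]
and $\E[G_i|U_i]=\pi_0(1-\zeta t_i)$.

For~\eqref{eq:c3}, note that $H(W|X^n,S^n)\le H(W|B^n)=o(n)$. By secrecy, $H(W)\le H(X^n|Z^n)+o(n)$. Finally, $(X^{i-1},Z^{i-1})$ determines $U_i$, so $H(X^n|Z^n)\le\sum_iH(X_i|Z_i,U_i)$.

Next we show that, pointwise,
\begin{equation}\label{eq:pt}
(1-\zeta t_i)(L-b_i+a_i)+k_i\le L+(\gamma/L)\,a_i .
\end{equation}
Both sides are affine in $a_i\in[0,b_i]$, so it suffices to check the endpoints. At $a_i=0$ the inequality follows from $k_i\le b_i\le L$. At $a_i=b_i$ it is Lemma~\ref{lem:key}. Divide~\eqref{eq:c2} by $\pi_0$, add~\eqref{eq:c3}, and apply~\eqref{eq:pt} and~\eqref{eq:c1}. This gives
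\[
(1+1/\pi_0-\gamma/L)\,H(W)\le nL+o(n).
\]

2. Achievability. Let $S$ have probabilities proportional to $1$ at $0$ and to $q^{-\zeta}$ elsewhere, and put $t=\Pr\{S\ne0\}$. Then $H(S)-\zeta tL=\gamma$. Fix $\xi>0$, and let $W$ be uniform on $\G^m$.

In the first phase, which lasts $m(1-H(S)/L+\xi)$ slots, both terminals send independent uniform symbols. The destination's symbols form a key $K$ known to both. This key is independent of the wiretapper's output.

In the second phase, which lasts $m$ slots, the source sends $W+\chi(K)$ and the destination sends i.i.d.\ copies of $S$. Denote the wiretapper's output in this phase by $Z^m$. The map $\chi$ comes from the soft-covering lemma~\cite{Hayashi}: at any rate above the mutual information of a memoryless channel, there are codebooks whose output law tends in relative entropy to the i.i.d.\ output law. The key rate exceeds $L-H(S)$, so $\chi$ can be chosen such that
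\[
I(W;Z^m)=mL-H\big(\chi(K)+S^m\big)\to0 .
\]

The triples $(Z_i,S_i,Y_i)$ of the second phase are i.i.d., with $H(Z|S,Y)=[1-\pi_0(1-\zeta t)]L$. By the Slepian--Wolf theorem~\cite{SW}, the destination can recover $Z^m$ from a function of $Z^m$ of any rate above $H(Z|S,Y)$. The source knows $Z^m$. In the third phase it sends this function with a channel code while the destination is silent, using $m(1/\pi_0-1+\zeta t+\xi)$ slots. The destination then computes $W=Z^m-S^m-\chi(K)$. The wiretapper's output in this phase is a function of $Z^m$, so it adds no leakage.

In total, $mL$ nats are delivered in $m(1+1/\pi_0-\gamma/L+2\xi)$ slots. Let $\xi\to0$.
\end{IEEEproof}

At $\zeta=0$ the formula gives $\pi_0L$, the capacity of the main channel. For the noiseless binary channel with a half-duplex destination, it gives $1/\log_2(8/3)\approx0.707$ bits, against $0.585$ bits for a source that does not listen. For the noiseless $q$-ary half-duplex channel, $C^\ell$ grows like $\frac12\log q$ while $C^p$ stays bounded.

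\section{Conclusion}\label{sec:con}

We have extended the capacity formula for encryption over the channel from ideal full duplex to destinations with self-interference. This determines the open-loop secrecy capacity of every half-duplex BSC. It also determines the capacity under arbitrary adaptive feedback when the main BSC is noiseless, and for the noiseless channel on any group. A separate formula covers a listening source when the destination suffers erasures.

Several cases remain open. We have not determined $C^a$ for a noisy main BSC, and Theorem~\ref{thm:adapt} shows that it can exceed $R^*$. For $q\ge3$, our converse does not cover general noise together with large self-interference. A source that hears the feedback through noise, and the Gaussian channel, are also left for future work.

\begin{thebibliography}{99}
\bibitem{Wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, pp.~1355--1387, 1975.
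\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, pp.~339--348, 1978.
\bibitem{Maurer} U.~M. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, pp.~733--742, 1993.
\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography, Part I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, pp.~1121--1132, 1993.
\bibitem{LEP} L.~Lai, H.~El Gamal and H.~V. Poor, ``Secrecy capacity of the wiretap channel with noisy feedback,'' arXiv:0710.0865, 2007.
\bibitem{LEPj} L.~Lai, H.~El Gamal and H.~V. Poor, ``The wiretap channel with feedback: Encryption over the channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, pp.~5059--5067, 2008.
\bibitem{TY} E.~Tekin and A.~Yener, ``The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, pp.~2735--2751, 2008.
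\bibitem{EKYE} A.~El Gamal, O.~O. Koyluoglu, M.~Youssef and H.~El Gamal, ``The two-way wiretap channel: Achievable regions and experimental results,'' arXiv:1006.0778, 2010.
\bibitem{HC} M.~Hayashi and Y.~Chen, ``Adaptive coding for two-way wiretap channels with one-sided strong secrecy,'' arXiv:2609.13832, 2026.
\bibitem{BPS} G.~Bassi, P.~Piantanida and S.~Shamai, ``The wiretap channel with generalized feedback: Secure communication and key generation,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~4, 2019.
\bibitem{HY} X.~He and A.~Yener, ``The role of feedback in two-way secure communications,'' arXiv:0911.4432, 2009.
\bibitem{GK} A.~Gohari and G.~Kramer, ``Dependence balance and capacity bounds for multiterminal communication and wiretap channels,'' arXiv:2009.14814.
\bibitem{GA} A.~Gohari and V.~Anantharam, ``Information-theoretic key agreement of multiple terminals, Parts I and II,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~8, 2010.
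\bibitem{GN} A.~Gohari and C.~Nair, ``Outer bounds for multiuser settings: The auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~2, 2022.
\bibitem{NS} N.~Nisan and M.~Szegedy, ``On the degree of Boolean functions as real polynomials,'' \emph{Comput. Complexity}, vol.~4, pp.~301--313, 1994.
\bibitem{YKPS} S.~Yang, M.~Kobayashi, P.~Piantanida and S.~Shamai, ``Secrecy degrees of freedom of MIMO broadcast channels with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, 2013.
\bibitem{CPFD} L.~Czap, V.~M. Prabhakaran, C.~Fragouli and S.~Diggavi, ``Secret communication over broadcast erasure channels with state-feedback,'' arXiv:1408.1800, 2014.
\bibitem{Hayashi} M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, pp.~1562--1575, 2006.
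\bibitem{SW} D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, pp.~471--480, 1973.
\end{thebibliography}

\end{document}
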